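\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\FF}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Syl}{\mathrm{Syl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Co}{\mathrm{Co}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{A direct construction of the Parker--Stroth fusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exotic fusion systems of Parker and Stroth are obtained from the study of a single conjugacy class, and their saturation is checked from the definition.
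\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a short proof of a theorem of Parker and Stroth \cite{PS}. It states that, for every prime $p\ge5$, the fusion system of a certain group $P$ of shape $p^{1+(p-3)}_+{:}\GL_2(p)$ extends to an exotic fusion system on a Sylow $p$-subgroup $S$ of $P$ (see Proposition~\ref{main}). We also recover their determination of the parameters for which the underlying amalgam exists (Theorem~\ref{amalgam}). In \cite{PS} a subgroup $W$ of order $p^2$ and its normalizer are computed by means of binomial identities, and saturation is deduced from the action of a free amalgamated product on a tree, using \cite{Rob} and \cite{CP}. The subgroup $W$ is a pearl in the sense of Grazian \cite{Gr}. Grazian and Parker \cite[Introduction]{GP} note that, as in the work of Oliver \cite[Theorem 2.8]{Ol}, a suitable automorphism of order $p-1$ of a group of maximal class produces a saturated fusion system with a pearl. General saturation criteria for constructions of this kind are given in \cite[Proposition 5.1]{BLO} and \cite{Sem}. The idea of adjoining $\SL(W)$ after comparing the eigenvalues of a torus is taken from these sources.

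The proof has two parts. First we observe that the elements of $S$ outside two of its maximal subgroups form one conjugacy class of $N_P(S)$, with centralizers of order $p^2$. This yields $W$ and $\Aut_P(W)$ by counting. Second, the same observation describes all the new morphisms, so that no amalgam, tree or saturation criterion is needed. Exoticity still depends on the classification of the finite simple groups, and we follow the division into cases of \cite{PS}. However, the groups of Lie type in characteristic other than $p$ are now removed by one argument, with no exceptions at $p=5$: the centre of $S$ lies in a perfect subgroup of its centralizer, and this makes the Sylow $p$-subgroups too large. A related reduction to linear and unitary groups is used for blocks by Serwene \cite[Proposition 4.3]{Ser}. No result of \cite{PS} is assumed. For background on fusion systems we refer to \cite{AKO}.

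\section{The groups}

Let $\FF$ be a finite field of order $q$ and odd characteristic $p$, and let $m$ be odd with $1\le m<p$. Write $V$ for the space of homogeneous polynomials of degree $m$ in $\FF[X,Y]$. The group $L=\GL_2(\FF)$ acts on the linear forms in $X$ and $Y$, and we let it act on $V$ by
$$(l_1\cdots l_m)\cdot A=(\det A)^{(1-m)/2}(l_1A)\cdots(l_mA),$$
where the $l_i$ are linear forms. The matrix $\mu I$ acts as the scalar $\mu$. The action is faithful, since a matrix which fixes every $l^m$ is scalar. As $m<p$, the module $V$ is absolutely irreducible for $\SL_2(\FF)$ \cite{BN}.

The expression
$$\beta(l_1\cdots l_m,\,k_1\cdots k_m)=\sum_{\sigma\in\Sym(m)}\ \prod_{i=1}^m\det(l_i,k_{i\sigma})$$
is multilinear and symmetric in the $l_i$ and in the $k_i$, and so defines a bilinear form on $V$. It is alternating because $m$ and $p$ are odd, and $A\in L$ multiplies it by $\det A$. It is non-degenerate because $\beta(X^iY^{m-i},X^jY^{m-j})$ is $\pm\, i!\,j!$ when $i+j=m$ and is zero otherwise. Hence $Q=V\times\FF$ is a group on which $L$ acts, the operations being
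$$(v,y)(v',y')=(v+v',\,y+y'+\beta(v,v')),\qquad (v,y)^A=(v\cdot A,\,y\det A).$$
We have $[(v,y),(v',y')]=(0,2\beta(v,v'))$, so $Q$ is special with centre $Z=0\times\FF$. Let $P=LQ$ be the semidirect product. This is the group denoted by $P(m,\FF)/C_L(Q)$ in \cite{PS}.

For $\gamma\in\FF$, let $u(\gamma)\in L$ fix $X$ and send $Y$ to $Y+\gamma X$. Let $U$ be the group of these elements and $T$ the group of diagonal matrices. Put
$$S=UQ\in\Syl_p(P)\qquad\text{and}\qquad B=TS=N_P(S).$$
Then $Z(S)=Z$. Suppose that $t=\mathrm{diag}(a,b)\in T$, let $\alpha=a/b$, and let $\lambda$ be the eigenvalue of $t$ on $Y^m$. We say that the elements of $tS$ have \emph{type} $(\alpha,\lambda)$. As $\mu I$ has type $(1,\mu)$, each pair in $\FF^\times\times\FF^\times$ is the type of exactly one element of $T$. Finally, define
$$\pi:S\to\FF^2,\qquad u(\gamma)(v,y)\mapsto(\gamma,c),$$
where $c$ is the coefficient of $Y^m$ in $v$. Since $U$ does not alter this coefficient, $\pi$ is a surjective homomorphism. The set on which the proof rests is
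$$\Omega=\{s\in S\mid \text{both coordinates of $s\pi$ are non-zero}\}.$$

\begin{lemma}\label{basic}
Let $s\in S$ with $s\pi=(\gamma,c)$.
\begin{enumerate}
\item If $g\in B$ has type $(\alpha,\lambda)$, then $s^g\pi=(\alpha\gamma,\lambda c)$ and $g$ acts on $Z$ as multiplication by $\lambda^2\alpha^m$.
\item If $\mu\ne0$, then $s$ commutes with $(\mu X^m,y)$ if and only if $c=0$.
\item If $s\in\Omega$, then $C_Q(s)=Z$.
\item If $s\notin Q$, $g\in P$ and $s^g\in S$, then $g\in B$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we may take $g\in T$. Then $u(\gamma)^g=u(\alpha\gamma)$, and $g$ multiplies $Y^m$ by $\lambda$ and $X^m$ by $\lambda\alpha^m$. As $\beta(X^m,Y^m)\neq0$, this gives (i). Part (ii) holds because $U$ fixes $(\mu X^m,y)$ and $\beta(X^m,v)=m!\,c$. If $\gamma\ne0$, then $u(\gamma)-1$ lowers any positive $Y$-degree by exactly one, since $m<p$. So $C_V(u(\gamma))=\FF X^m$, and (iii) follows from (ii). Part (iv) holds because distinct Sylow $p$-subgroups of $L$ intersect trivially.
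\end{proof}

\begin{lemma}\label{class}
Assume that $q=p=m+4$. Let $w\in\Omega$ and $W=C_S(w)$.
\begin{enumerate}
\item $\Omega$ is a conjugacy class of $B$ and generates $S$.
\item $W=\langle w\rangle\times Z$ is elementary abelian of order $p^2$, and $W\setminus Z\subseteq\Omega$.
\item $C_P(W)=W$, $N_P(W)\le B$, and $\Aut_P(W)$ is the stabilizer of $Z$ in $\SL(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $S=\langle w\rangle Q$ and $w^p\in C_Q(w)=Z$. So $W=\langle w\rangle Z$ has order $p^2$, and $W\setminus Z\subseteq\Omega$. The class $w^S$ lies in the coset $w\ker\pi$ and has $|S|/p^2$ elements, so it is the whole coset. By Lemma~\ref{basic}(i), $T$ permutes regularly the $(p-1)^2$ cosets of $\ker\pi$ which make up $\Omega$. Thus $\Omega=w^B$ and $C_B(w)=W$. As $|\Omega|>|S|/p$, we have (i).

By Lemma~\ref{basic}(iv), $N_P(W)\le B$, and so $C_P(W)=W$. Every element of $W\setminus Z$ has centralizer $W$ in $S$, so (i) shows that $N_P(W)$ is transitive on $W\setminus Z$. Hence $|\Aut_P(W)|=p(p-1)$.

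Let $g\in N_P(W)$ have type $(\alpha,\lambda)$. Since $g$ preserves the line $W\pi$, we get $\lambda=\alpha$. Therefore $g$ acts on $W/Z$ as $\alpha$ and on $Z$ as
$$\alpha^{m+2}=\alpha^{p-2}=\alpha^{-1}.$$
Choose $g$ with $w^g=w^2$, so that $\alpha=2$. Then $g$ acts on $\langle w^p\rangle\le Z$ both as $2$ and as $2^{-1}$. As $p\ge5$, this forces $w^p=1$, which proves (ii). We have now shown that $\Aut_P(W)$ lies in the stabilizer of $Z$ in $\SL(W)$, and the two groups have the same order.
\end{proof}

Lemma~\ref{class} is all that is required in the next section. Before going on we deduce \cite[Theorem 2.9]{PS}, which shows that the choice of parameters is forced. Let $C$ be the semidirect product of the natural module $\FF^2$ with a Borel subgroup of $\SL_2(\FF)$.

\begin{theorem}\label{amalgam}
There exist a subgroup $W$ of $P$ and an isomorphism $N_P(W)\to C$ which carries $W$ onto $\FF^2$ if and only if $q=p=m+4$.
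\end{theorem}

\begin{proof}
If $q=p=m+4$, take $W$ as in Lemma~\ref{class} and put $N=N_P(W)$. An involution $\tau\in N$ inverts $W$, and $W\langle\tau\rangle$ is normal in $N$. By the Frattini argument $C_N(\tau)$ is a complement to $W$ in $N$, and Lemma~\ref{class}(iii) supplies the isomorphism.

Conversely, suppose that $W$ exists. Then $C_P(W)=W$, and $N=N_P(W)$ has a normal Sylow $p$-subgroup $D$ of order $q^3$, whose centre has order $q$ and lies in $W$. We may assume that $D\le S$, and then $Z=Z(D)$. Let $\theta$ generate $\FF^\times$. In the coordinates given by $C$, some $h\in N$ acts on $W/Z$ as $\theta$ and on $Z$ as $\theta^{-1}$. In particular $h$ is irreducible on $W/Z$.

If $W\le Q$, then $Q\le N$ and so $m=1$. The totally isotropic subgroup $W/Z$ is then a line of $V$, and $W$ is normal in a Sylow $p$-subgroup of $P$, which has order $q^4$. This is absurd, so $W\cap Q=Z$. By Lemma~\ref{basic}(iv), $h\in B$; let its type be $(\alpha,\lambda)$. As $(X^m,0)\notin W=C_P(W)$, Lemma~\ref{basic}(ii) shows that neither coordinate of $\pi$ vanishes on $W$. By irreducibility, both coordinates induce bijections $W/Z\to\FF$. Hence $W\setminus Z\subseteq\Omega$ and, by Lemma~\ref{basic}(i), each of $\alpha$, $\lambda$ and $(\lambda^2\alpha^m)^{-1}$ has the same minimal polynomial over $\FF_p$ as $\theta$. So $\alpha$ generates $\FF^\times$, $\lambda=\alpha^i$ and $\lambda^2\alpha^m=\alpha^{-j}$, where $i$ and $j$ are powers of $p$ less than $q$. Thus $q-1$ divides $m+2i+j$, and
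$$m+2i+j\le p-2+3q/p.$$
For $p\ge5$ this forces $q=p$, then $i=j=1$, and then $m+3=p-1$. For $p=3$ we have $m=1$ and, with $v=cY+dX$,
$$\bigl(u(\gamma)(v,y)\bigr)^3=(v+2\gamma cX,y)(v+\gamma cX,y)(v,y)=(0,\gamma c^2).$$
So the elements of $\Omega$ have order $9$, whereas $W$ has exponent $3$.
\end{proof}

\section{The fusion systems}

From here on $q=p=m+4$, so that $Q$ is extraspecial of order $p^{p-2}$ and $|S|=p^{p-1}$. Fix $w\in\Omega$ and $W=C_S(w)$, and set
$$\cF=\langle\cF_S(P),\SL(W)\rangle.$$
Thus the morphisms of $\cF$ are the composites of conjugation maps $c_g$, $g\in P$, between subgroups of $S$ and restrictions of elements of $\SL(W)$.

\begin{lemma}\label{fusion}
The following hold.
\begin{enumerate}
\item The $\cF$-conjugates of $W$ are its $B$-conjugates, and $\Aut_\cF(W)=\SL(W)$.
\item The $\cF$-conjugates of $Z$ are $Z$ and the groups $\langle s\rangle$ with $s\in\Omega$.
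\item For every other subgroup $R$ of $S$, $\Hom_\cF(R,S)=\Hom_P(R,S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two families in (i) and (ii) together contain every non-trivial subgroup of $W$. By Lemma~\ref{basic}(iv), and as $Z$ is normal in $P$, each family is preserved by the generating morphisms. Each is a single $\cF$-class, since $B$ is transitive on $\Omega$ and $\SL(W)$ is transitive on $W\setminus\{1\}$. A non-trivial subgroup outside these families has no $P$-conjugate in $W$, and this gives (iii). Finally, $\Aut_\cF(W)$ is generated by $\SL(W)$ and its subgroup $\Aut_P(W)$.
\end{proof}

We use the definition of saturation due to Roberts and Shpectorov; see \cite[Definition I.2.2]{AKO}. A subgroup $R$ of $S$ is \emph{fully automized} if $\Aut_S(R)\in\Syl_p(\Aut_\cF(R))$. It is \emph{receptive} if every $\cF$-isomorphism $\varphi:R_1\to R$ extends in $\cF$ to
$$N_\varphi=\{g\in N_S(R_1)\mid\varphi^{-1}c_g\varphi\in\Aut_S(R)\}.$$
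The system is \emph{saturated} if every $\cF$-class of subgroups has a member with both properties. The fusion system of a finite group on a Sylow $p$-subgroup is saturated \cite[Theorem I.2.3]{AKO}, and a saturated system which does not arise in this way is \emph{exotic}.

\begin{lemma}\label{sat}
The fusion system $\cF$ is saturated.
\end{lemma}

\begin{proof}
The classes in Lemma~\ref{fusion}(iii) have the required members because $\cF_S(P)$ is saturated. It remains to consider $W$ and $Z$. Both are fully automized, as $|\Aut_S(W)|=p$ and $|\Aut(Z)|=p-1$.

Let $\varphi:R_1\to R$ be an $\cF$-isomorphism with $R=W$ or $R=Z$. Since $B$ acts on $S$ by $\cF$-automorphisms, we may replace $R_1$ by a $B$-conjugate and assume that it is $W$, $Z$ or $\langle w\rangle$. In each case $\varphi$ is the restriction of some $\sigma\in\SL(W)$. If $\sigma$ stabilizes $Z$, then it is induced by an element of $B$, by Lemma~\ref{class}(iii), and $\varphi$ extends to $S$. Suppose that $\sigma$ moves $Z$, so that $R_1\ne Z$. If $R_1=W$, then $\Aut_S(W)$ meets its conjugate under $\sigma$ trivially, and $N_\varphi=C_S(W)=W$. If $R_1=\langle w\rangle$, then $N_\varphi\le N_S(\langle w\rangle)=C_S(w)=W$. Either way $\sigma$ provides the extension.
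\end{proof}

Besides the classification and the data in \cite{Atlas}, the next proof uses three standard facts about a simple group $H$ of Lie type in characteristic $r$. We count the Tits group among the sporadic groups.
\begin{itemize}
\item[(A)] If $R\neq1$ is an $r$-subgroup with $R=O_r(N_H(R))$, then $N_H(R)$ is a parabolic subgroup, and so contains a Sylow $r$-subgroup of $H$. This follows from the Borel--Tits Theorem \cite[Theorem 3.1.3]{GLS}.
\item[(B)] If $z\in H$ has prime order different from $r$, then $E=O^{r'}(C_H(z))$ is a central product of groups of Lie type in characteristic $r$, and $C_H(z)/E$ is soluble \cite[Theorem 4.2.2]{GLS}.
\item[(C)] If a prime $p\ge5$ divides the order of the centre of one of the factors in (B), then that factor is a central quotient of $\SL_n(k)$ or $\SU_n(k)$, and $p$ divides $(n,k-\eps)$, where $\eps=1$ or $-1$ respectively \cite[Section 2.2]{GLS}.
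\end{itemize}

\begin{lemma}\label{exotic}
The fusion system $\cF$ is exotic.
\end{lemma}

\begin{proof}
Assume that $\cF=\cF_S(G)$ with $G$ finite and $S\in\Syl_p(G)$. Factoring out $O_{p'}(G)$, we may suppose that a minimal normal subgroup $H$ of $G$ has order divisible by $p$. Then $H$ contains $Z=Z(S)$. By Lemma~\ref{fusion}(ii) it contains $\Omega$, and so $S\le H$. Since $S$ is non-abelian with centre of order $p$, the group $H$ is non-abelian simple. As $|G:H|$ is prime to $p$,
\begin{equation}\label{aut}
O^{p'}(\Aut_\cF(R))\le\Aut_H(R)\le\Aut_\cF(R)\quad\text{for all }R\le S.
\end{equation}

An alternating group with non-abelian Sylow $p$-subgroups has degree at least $p^2$, and so has order divisible by $p^{p+1}$. Thus $H$ is not alternating.

Suppose that $H$ has Lie type in characteristic $p$. Every $\cF$-conjugate of $W$ is self-centralizing in $S$, so $W\in\Syl_p(C_H(W))$. Also $\Aut_H(W)=\SL(W)$ by \eqref{aut}. Hence $O_p(N_H(W))=W$ and $|N_H(W)|_p=p^3<|S|$, contrary to (A).

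Suppose that $H$ has Lie type in characteristic $r\ne p$, and let $M$ be the last term of the derived series of $N_H(Q)$. We have $[Q,L']=Q$, so $O^{p'}(P)=L'Q$ is perfect, and $P/L'Q$ is cyclic. By \eqref{aut} and Lemma~\ref{fusion}(iii), $M$ induces the same automorphisms of $Q$ as $L'Q$ does. Therefore $M$ centralizes $Z$ and contains $[Q,M]=Q$. Apply (B) to a generator of $Z$. As $M$ is perfect, $Z\le M\le E$, and so $Z\le Z(E)$. Some factor $E_1$ of $E$ is therefore as described in (C). Up to a power of $k$, the order of $E_1/Z(E_1)$ is
$$\frac{k^n-\eps^n}{(n,k-\eps)}\ \prod_{i=2}^{n-1}(k^i-\eps^i).$$
Each of these $n-1$ factors is divisible by $p$; for the first, note that $(k^n-\eps^n)/(k-\eps)\equiv n\eps^{n-1}\equiv0\pmod p$. Including $Z(E_1)$, we find that $p^n$ divides $|H|$. This is impossible, as $n\ge p$ and $|S|=p^{p-1}$.

So $H$ is sporadic with $|H|_p=p^{p-1}$. By \cite{Atlas}, either $p=5$ and $H=\Co_1$, or $p=7$ and $H$ is the Monster. These groups have subgroups $5^3{:}(4\times\Alt(5)).2$ and $7^{1+4}{:}(3\times2.\Sym(7))$ respectively. Let $R$ be the normal subgroup $5^3$ or $7^{1+4}$, conjugated into $S$. Then $\Aut_H(R)$ involves $\Alt(p)$, and $\Aut_H(R)\le\Aut_P(R)$ by Lemma~\ref{fusion}(iii). For $p=5$, $R$ is abelian of order $|Q|$, so $R\not\le Q$ and $N_P(R)$ lies in the soluble group $B$. For $p=7$, the order of $P$ is prime to $5$. In both cases we have a contradiction.
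\end{proof}

We can now prove the main result in the form in which it is stated in \cite[Proposition 3.5]{PS}.

\begin{proposition}\label{main}
Let $p\ge5$ be a prime. Suppose that $P_1=Q_1L_1$, where $Q_1$ is a normal extraspecial subgroup of order $p^{p-2}$, $L_1\cong\GL_2(p)$, and $Q_1/Z(Q_1)$ is the $L_1'$-module of homogeneous polynomials of degree $p-4$ in two variables. If $S_1\in\Syl_p(P_1)$, then $\cF_{S_1}(P_1)$ is contained in an exotic fusion system on $S_1$.
\end{proposition}

\begin{proof}
For $P_1=P$ this is Lemmas~\ref{sat} and~\ref{exotic}. In general it is enough to find a homomorphism $P_1\to P$ which is injective on $Q_1L_1'$, since this identifies $\cF_{S_1}(P_1)$ with a subsystem of $\cF_S(P)$ on $S$.

Note that $Q_1\cap L_1\le O_p(L_1)=1$. Identify $L_1$ with $\GL_2(p)$, and $Q_1/Z(Q_1)$ with $V$ as a module for $L_1'$. The perfect group $L_1'$ centralizes $Z(Q_1)$, and $-I$ inverts $V$. So each coset $v\in V$ contains exactly one element $\tilde v$ inverted by $-I$, and $L_1$ permutes these elements. By Schur's Lemma the commutator form is a multiple of $\beta$, so $[\tilde v,\tilde v']=z^{2\beta(v,v')}$ for a suitable generator $z$ of $Z(Q_1)$. As $-I$ inverts $\tilde v\tilde v'z^{-\beta(v,v')}$, the map $\tilde vz^y\mapsto(v,y)$ is an isomorphism $Q_1\to Q$. By Schur's Lemma again, each $A\in L_1$ acts on $V$ as $\mu A\in L$ does, for a unique scalar $\mu$, and $\mu=1$ if $A\in L_1'$. The two actions then agree on $Q$, and $A\mapsto\mu A$ completes the required homomorphism.
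\end{proof}

We finish by noting that $\cF$ is the system constructed in \cite{PS}. Indeed, by \cite[Lemma 3.1]{PS} that system is generated by $\cF_S(P)$ and the fusion system of $W{:}\SL(W)$, where $W$ is the centralizer in $S$ of an element of $\Omega$.

\begin{thebibliography}{99}

\bibitem{AKO} M. Aschbacher, R. Kessar and B. Oliver, \emph{Fusion systems in algebra and topology}, London Math. Soc. Lecture Note Ser. 391, Cambridge University Press, 2011.

\bibitem{BN} R. Brauer and C. Nesbitt, On the modular characters of groups, Ann. of Math. (2) 42 (1941), 556--590.

\bibitem{BLO} C. Broto, R. Levi and B. Oliver, A geometric construction of saturated fusion systems, in \emph{An alpine anthology of homotopy theory}, Contemp. Math. 399, Amer. Math. Soc., 2006, 11--39.

\bibitem{CP} M. Clelland and C. Parker, Two families of exotic fusion systems, J. Algebra 323 (2010), 287--304.

\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.

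\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The classification of the finite simple groups, Number 3}, Math. Surveys Monogr. 40.3, Amer. Math. Soc., 1998.

\bibitem{Gr} V. Grazian, Fusion systems containing pearls, J. Algebra 510 (2018), 98--140.

\bibitem{GP} V. Grazian and C. Parker, Saturated fusion systems on $p$-groups of maximal class, arXiv:2011.05011.

\bibitem{Ol} B. Oliver, Simple fusion systems over $p$-groups with abelian subgroup of index $p$: I, J. Algebra 398 (2014), 527--541.

\bibitem{PS} C. Parker and G. Stroth, A family of fusion systems related to the groups $\mathrm{Sp}_4(p^a)$ and $\mathrm G_2(p^a)$, Arch. Math. (Basel) 104 (2015), 311--323; arXiv:1409.5102.

\bibitem{Rob} G. R. Robinson, Amalgams, blocks, weights, fusion systems and finite simple groups, J. Algebra 314 (2007), 912--923.

\bibitem{Sem} J. Semeraro, Trees of fusion systems, arXiv:1211.6700.

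\bibitem{Ser} P. Serwene, Block-exoticity of a family of exotic fusion systems, arXiv:1902.05091.

\end{thebibliography}

\end{document}
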